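# Irreducible Almost Commutative Geometries with Any Number of Simple Summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebras of irreducible, dynamically non-degenerate almost commutative geometries for every number $N$ of simple summands. In KO-dimension six the classification is complete. In KO-dimension zero it covers all triples whose intersection form has odd determinant, in particular the unimodular ones. The list has period six in $N$. A Pfaffian argument replaces the enumeration of Krajewski diagrams.

## 1 Introduction

An almost commutative geometry is the product of a four-dimensional spacetime with a finite spectral triple, whose algebra is a sum of $N$ simple real algebras. Its spectral action contains a Yang–Mills–Higgs model, and the fermion masses are read off at the minima of the Higgs potential [10]. Iochum, Schücker and Stephan [1] asked which algebras survive two constraints: the triple should be irreducible, and its masses should show no avoidable degeneracy. They gave the answer for $N\le3$ by going through all irreducible Krajewski diagrams; see also [2].

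Later work added central extensions and further physical criteria [3] and reached $N=4$ [4]. Connes and Barrett then proposed that the finite triple has KO-dimension six rather than zero [9]. In that setting Jureit and Stephan treated $N\le4$ [5] and $N=6$ [6]. From $N=4$ on, these results rest on a computer enumeration of diagrams [7], and [6] leaves the case of eight or more summands open.

We treat all $N$ at once, with the two constraints and the gauge group of [1], and without the additional criteria of [3–6]. In KO-dimension six the intersection form is alternating. In KO-dimension zero it is alternating modulo 2. Irreducibility says that its Pfaffian vanishes on all proper subdiagrams. This forces a forest structure on the set of summands, and the Higgs potential then leaves only a few building blocks.

Neutrino counting and the decoupling of fields by sign fluctuations are taken from [1]. Our method does not reach the triples of KO-dimension zero with even determinant.

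## 2 Irreducibility

**Definition 2.1.** A *finite, real, $S^0$-real spectral triple* $(\mathcal A,\mathcal H,\mathcal D,J,\epsilon,\chi)$ consists of a real algebra $\mathcal A=\bigoplus_{i=1}^N\mathcal A_i$ with simple summands, a faithful representation $\rho$ on a finite dimensional Hilbert space $\mathcal H$, a selfadjoint $\mathcal D$, an antiunitary involution $J$, and two unitary involutions $\epsilon,\chi$ commuting with $\rho$. With $b^\circ=J\rho(b)J^{-1}$ one requires
$$[J,\mathcal D]=[\epsilon,\mathcal D]=[\epsilon,\chi]=0,\quad \epsilon J=-J\epsilon,\quad \mathcal D\chi=-\chi\mathcal D,\quad J\chi=\pm\chi J,$$
$$[\rho(a),b^\circ]=[[\mathcal D,\rho(a)],b^\circ]=0 .$$
The upper sign gives KO-dimension zero and the lower sign KO-dimension six. One also requires orientability, $\chi=\sum_k\rho(a_k)b_k^\circ$, and Poincaré duality, $\det(\hat\mu\pm\hat\mu^T)\ne0$. Here $\hat\mu$ is the contracted multiplicity matrix of [1], recalled below, and $\hat\mu\pm\hat\mu^T$ is the intersection form.

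The particle space $\mathcal H^+=\ker(\epsilon-1)$ is a bimodule and determines the triple. The subspaces invariant under $\rho$, $J$ and $\epsilon$ correspond to its sub-bimodules.

**Definition 2.2.** A sub-bimodule $X\subset\mathcal H^+$ is *degenerate* if the compression of $\mathcal D$ to $X$ annihilates a non-zero sub-bimodule of $X$. The triple is *irreducible* if $\mathcal H^+$ is non-degenerate and no proper non-degenerate sub-bimodule satisfies Poincaré duality.

**Remark 2.3.** These are the notions of [1]. The invariant subspace in the kernel is understood to be $J$-invariant, as in all computations there; otherwise the antineutrino would make the standard model degenerate.

## 3 Krajewski diagrams

### 3.1 Conventions

We recall the description of finite triples from [8]. The *size* of a summand is the complex dimension of its irreducible representations. A *singlet* has size one and is $\mathbb R$ or $\mathbb C$. A *doublet* has size two and is $M_2(\mathbb R)$, $M_2(\mathbb C)$ or $\mathbb H$. We have
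$$\mathcal H^+=\bigoplus_{\alpha,\beta}V_\alpha\otimes\overline{V_\beta}\otimes E_{\alpha\beta},$$
where $\alpha,\beta$ run through the irreducible representations and the $E_{\alpha\beta}$ are multiplicity spaces.

We call $(\alpha,\beta)$ a *type*. The summands to which $\alpha$ and $\beta$ belong are its *letters*. A *vertex* is an irreducible sub-bimodule, given by a line in some $E_{\alpha\beta}$, and we often denote it by its letters $ij$. By orientability all vertices $v$ of one type have the same chirality $\chi_v$. In KO-dimension six the two letters of a vertex are different [5]. The entry $\hat\mu_{ij}$ is the number of vertices $ij$, counted with chirality.

An *arrow* is a non-zero block of $\mathcal D$ between two vertices, necessarily of opposite chirality. It is either horizontal, of the form $M\otimes1$ between $(\alpha,\beta)$ and $(\alpha',\beta)$, or vertical, of the form $1\otimes M$. The letter on which it acts as the identity is its *colour*. The other two letters are its *ends*.

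### 3.2 The Pfaffian and irreducibility

In KO-dimension six put $\mathbb F=\mathbb Q$. In KO-dimension zero put $\mathbb F=\mathbb F_2$, and assume from now on that the intersection form has odd determinant. To a vertex $v$ with letters $ij$ attach
$$\omega_v=\chi_v\,e_i\wedge e_j\in\Lambda^2\mathbb F^N ,$$
and let $\omega(X)$ be the sum of these forms over a decomposition of $X$ into vertices. The matrix of $\omega(X)$ is the intersection form of $X$, read in $\mathbb F$. Hence $N=2n$ is even, as is well known in KO-dimension six [5].

For a sum $\omega=\sum\omega_t$ of decomposable forms, the divided power $\omega^{[r]}$ is the sum of all products of $r$ different $\omega_t$. The Pfaffian is $\mathrm{Pf}(X)=\omega(X)^{[n]}$. Irreducibility gives:

**(P)** $\mathrm{Pf}(\mathcal H^+)\neq0$, and $\mathrm{Pf}(X)=0$ for every proper non-degenerate $X$.

Forms with a common letter have zero product, so the Pfaffian is an affine function of the multiplicities of the vertices containing a given letter. With (P) this yields:

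**(A)** There are no two vertices with a common letter such that deleting the first, the second, or both always leaves a non-degenerate sub-bimodule.

The next lemma is proved in the appendix. It reduces everything to a graph.

**Lemma 3.1.** Assume (P). A type of multiplicity at least two has multiplicity exactly two. Together with its neighbours, which have multiplicity one, it forms a direct summand of $\mathcal D$ of one of two kinds:

1. a single neighbour joined to both copies by linearly independent matrices;
2. one horizontal and one vertical neighbour, giving two disjoint arrows in a suitable, possibly non-orthogonal, basis. Deleting one of the two copies makes the Pfaffian vanish.

Fix such bases. Call a set of vertices *closed* if each of its vertices has a neighbour in the set. By the lemma, closed sets are non-degenerate. So the Pfaffian vanishes on every closed set other than the full diagram.

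## 4 Fluctuations and dynamical non-degeneracy

A unitary $u\in U(\mathcal A)$ acts by $L(u)=\rho(u)u^\circ$. The *fluctuations* of $\mathcal D$ are the real linear combinations of the operators $L(u)\mathcal DL(u)^{-1}$. On them one minimizes
$$V=\lambda\,\mathrm{tr}\,\mathcal D^4-\tfrac{\mu^2}2\,\mathrm{tr}\,\mathcal D^2 .$$
Let $\mathcal M$ be the mass matrix, the block of $\mathcal D$ from right- to left-handed particles, and choose units with $\mu^2=4\lambda$. Up to a positive factor and an additive constant, $V$ equals $\mathrm{tr}(\mathcal M\mathcal M^*-1)^2$, and likewise $\mathrm{tr}(\mathcal M^*\mathcal M-1)^2$.

Let $\mathcal D_{ij}$ collect the arrows with ends $i,j$. The unitaries equal to $-1$, or to $\sqrt{-1}$, in one summand separate these parts by signs. Therefore:

**(F)** Each $\mathcal D_{ij}$ can be replaced by any of its own fluctuations, independently of the other parts. In particular it can be rescaled or deleted.

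The same signs show that the unitaries of a summand fix $\mathcal D$ exactly when the summand is not an end of any arrow. Such a summand is *unbroken*.

The unitaries of a simple algebra span it over $\mathbb R$ [1, Appendix]. Hence for $i\ne j$ the matrix $M$ of a single arrow fluctuates over all sums $\sum a_kMb_k$ with $a_k\in\mathcal A_i$, $b_k\in\mathcal A_j$. If both ends are doublets, these sums include a unitary. Indeed they fill $M_2(\mathbb C)$ unless both algebras are $\mathbb H$ or both are $M_2(\mathbb R)$. In those two cases $\mathcal A_i\otimes\mathcal A_i^{\rm op}=\mathrm{End}_{\mathbb R}\mathcal A_i$, which produces a non-zero multiple of $1$.

**Definition 4.1** ([1]). The triple is *dynamically non-degenerate* if every minimum of $V$ has the following properties.

- **(D1)** It is non-degenerate.
- **(D2)** Every noncommutative colour of one of its arrows is unbroken.
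- **(D3)** After the tensor factors of these colours are removed, it has simple spectrum on the particle space.

*States*, *dimensions* of vertices and *masses* will refer to this reduced operator. Thus (D3) says that the non-zero masses are distinct and at most one state is massless. A vertex $xc$ on an arrow of colour $c$ has dimension equal to the size of $x$. If this exceeds one, all arrows at the vertex have colour $c$. A summand that is both a colour and an end is a singlet.

**Lemma 4.2.** Let $l$ be a vertex joined only to $v$, with $\dim l\ge\dim v$. Replace this arrow by one that maps the states of $v$ isometrically, and delete all other arrows at $v$. Then $V$ does not increase.

*Proof.* If $v$ is left-handed, $V$ is the sum of the squared norms of the blocks of $\mathcal M\mathcal M^*-1$. Only the blocks in the row and column of $v$ change, and they become zero. If $v$ is right-handed, use $\mathcal M^*\mathcal M$. ∎

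## 5 Statement of the result

Write $\mathbf 1^k$ for a sum of $k$ singlets, $\mathbf 2$ for a doublet, and $\mathcal C^k$ for a sum of $k$ arbitrary simple algebras, commutative or not. The summands need not be equal.

**Theorem 5.1.** A sum of $N$ simple algebras admits a finite, real, $S^0$-real, irreducible and dynamically non-degenerate spectral triple of KO-dimension six if and only if, up to reordering, it appears in this table for some $g\ge0$:

| $N$ | algebras |
|---|---|
| odd, or $2$ | void |
| $6g+4$ | $\mathbf 2\oplus\mathbf 1^{5g+1}\oplus\mathcal C^{g+2}$, $\quad\mathbb R\oplus\mathbb C\oplus\mathbf 1^{5g}\oplus\mathcal C^{g+2}$ |
| $6g+6$ | $\mathbf 1^{5g+3}\oplus\mathcal C^{g+3}$, $\quad\mathbb H\oplus\mathbf 1^{5g+2}\oplus\mathcal C^{g+3}$, $\quad M_2(\mathbb R)\oplus\mathbf 1^{5g+2}\oplus\mathcal C^{g+3}$ |
| $6g+8$ | $\mathbf 1^{5g+4}\oplus\mathcal C^{g+4}$ |

The same table, with $\mathbf 1\oplus\mathbf 1$ and $\mathbf 2\oplus\mathbf 1$ added for $N=2$, lists the algebras that admit such a triple in KO-dimension zero with an intersection form of odd determinant. Every entry is realized with a unimodular intersection form.

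For instance, $\mathbb C^8$ and $\mathbb C^{12}$ occur, but $\mathbb C^{10}$ does not.

The enumerations in [5–7] concern *minimal* diagrams, in which no arrow can be erased without isolating a vertex. Irreducibility alone does not impose this, and the difference matters for large $N$.

**Corollary 5.2.** In every triple covered by Theorem 5.1, a minimum of $V$ breaks at most two noncommutative summands, and these are doublets. If the diagram is required to be minimal, the list consists of the entries with $g=0$, together with those for $N=2$ in KO-dimension zero. It is then void for $N>8$.

Sections 6 and 7 prove that the list is necessary. Section 8 constructs the triples.

## 6 The diagram of a minimum

Each $L(u)$ preserves every sub-bimodule. So a sub-bimodule that is degenerate for $\mathcal D$ is degenerate for all its fluctuations. By (D1), property (P) therefore holds for each minimum, and we assume that $\mathcal D$ itself is a minimum.

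### 6.1 Pairs and forks

By (D3) the reduced mass matrix has a non-zero minor omitting at most one state. Fix a non-zero term of this minor and call the arrows it uses *matched*. A vertex of dimension one lies on at most one matched arrow. At most one vertex $\nu$, of dimension one, lies on none. If $\nu$ exists, add one arrow at $\nu$ to the matched ones.

Now discard arrows from this collection as long as no vertex becomes isolated. What remains is a disjoint union of stars, which we call *pieces*. All other arrows of $\mathcal D$ are *extra*.

Among three leaves of a star, two would share a letter, contrary to (A). So a piece is a *pair*, with two vertices, or a *fork*, with a centre and two leaves.

A piece is *straight* if its arrows have a single colour, and *bent* otherwise. Two matched arrows at one vertex have the same colour, so a bent fork contains the added arrow. Hence there is at most one. We write its centre as $ij$ and its leaves as $i'j$ and $ij'$.

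### 6.2 The forest

Let $Y_1,\dots,Y_m$ be non-empty closed subsets of the $m$ straight pieces. Let $Y$ be a closed subset of the bent fork, empty if there is none. Each $\omega(Y_t)$ is decomposable, so inclusion–exclusion gives
$$\sum_{T\subset\{1,\dots,m\}}(-1)^{m-|T|}\,\mathrm{Pf}\Big(Y\cup\bigcup_{t\in T}Y_t\Big)=\omega(Y_1)\wedge\dots\wedge\omega(Y_m)\wedge\omega(Y)^{[n-m]}.\tag{1}$$
By (P), this equals $\mathrm{Pf}(\mathcal H^+)\ne0$ if all the subsets are full, and zero otherwise.

Without a bent fork we get $m=n$. With one, the right-hand side must depend on $Y$. Since $\omega(Y)$ is a sum of two decomposable forms, $n-m$ is $1$ or $2$. We call the bent fork *narrow* in the first case and *wide* in the second. For a wide fork the last factor is $\pm e_i\wedge e_{i'}\wedge e_j\wedge e_{j'}$.

Consider a fork with centre $z$ and leaves $l,l'$. Each of $\omega_l$, $\omega_{l'}$ and $-\omega_z$ differs from the form of the full fork by a combination of $\omega_z+\omega_l$ and $\omega_z+\omega_{l'}$. By multilinearity, (1) stays non-zero when each fork that is not wide is replaced by any one of its vertices.

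A pair with colour $c$ and ends $x,x'$ has the form $\pm e_c\wedge(e_x-e_{x'})$. Thus (1) exhibits bases of $\mathbb F^N$ made of such differences and of coordinate vectors. In a basis of this kind the differences are the edges of a forest, and each tree contains exactly one of the coordinate vectors.

Call *roots* the colours of the straight pieces and the four letters of a wide fork. Varying the vertex chosen in one fork at a time, we obtain:

**Lemma 6.1.** Different pieces have no colour in common. The pairs, viewed as edges between their ends, form a forest on the $N$ summands, with at most one root in each tree. The rootless trees are as follows. Each straight fork has its own, containing its three ends. A narrow fork has two, one containing $i,i'$ and the other $j,j'$.

### 6.3 Neutrino counting

The *defect* of a piece is the absolute difference between its numbers of left- and right-handed states. A piece of defect zero is *balanced*.

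The defects add up to at most one. This is clear if every matched arrow lies inside a piece. Suppose that a matched arrow joins two pieces. Its two vertices cannot both have dimension greater than one, since the pieces would then share its colour. So one of them has dimension one and lies on no other matched arrow. It must therefore form a pair with $\nu$. This pair is balanced, and the other piece is left with the only unmatched state.

**Lemma 6.2.** There is at most one fork, and one of the following holds.

- (a) There is a fork, and all ends of pieces are singlets.
- (b) There is a straight fork whose centre has a doublet end and whose leaves have singlet ends. Its tree contains the only unbalanced pair.
- (c) There is no fork.

All noncommutative ends are doublets. They form a subtree attached by the unbalanced pair.

*Proof.* The two ends of a balanced pair have the same size. The centre of a bent fork has dimension one, so this fork is unbalanced and its leaves have dimension one. A straight fork in a tree of constant size $k$ has defect $k$. So every fork is either unbalanced or has the unbalanced pair in its own tree, and there is at most one fork.

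A rooted tree with an edge has a singlet root, since that root is an end and also a colour or a letter of the wide fork. If the fork is unbalanced, all sizes are constant along trees, and (a) follows. If it is balanced, the sizes in its tree are $k$ and $k+1$, and balance forces $k+1=2k$. This is (b). In case (c) all trees are rooted and the size changes along at most one edge, by one. ∎

### 6.4 Extra arrows

**Lemma 6.3.**

1. A fork that is not wide lies on no extra arrow.
2. Every pair has a vertex on no extra arrow.
3. Suppose an end $r$ of a pair $s$ is the colour of another pair $t'$, and let $v$ be the vertex of $s$ with this end. Deleting $v$ does not change the Pfaffian. Hence the other vertex of $s$ lies on no extra arrow.

*Proof.* 1. If a vertex of the fork had a neighbour outside, this vertex and all the other pieces would form a proper closed set. Its Pfaffian is non-zero by Section 6.2.

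2. Otherwise the two vertices of the pair contradict (A).

3. The form $\omega_v$ contains the colours of both $s$ and $t'$. So the Pfaffian changes by $\omega_v\wedge\omega'^{[n-1]}$, where $\omega'$ is the sum over all other pieces. If there is no narrow fork, $\omega'$ is a sum of $n-2$ decomposable forms and the change is zero.

If there is a narrow fork, $\omega'^{[n-1]}$ is the product of $e_i\wedge e_{i'}\wedge e_j\wedge e_{j'}$ with all pairs except $s$ and $t'$. Since $s$ lies in a rooted tree, this product contains all edges of at least one rootless tree. It therefore vanishes.

Finally, if the other vertex of $s$ had a further neighbour, deleting $v$ would leave a closed set, contrary to (P). ∎

Part 3 excludes the second case of Lemma 3.1. From now on our vertices may be taken orthogonal.

Consider an extra arrow between two pairs, with colour $y$ and ends $x,r$. At most one of the pairs has colour $y$. So we may assume that the vertex $ry$ lies in a pair $t'$ with colour $r$ and end $y$. The vertex $xy$ lies in a pair $t$, and there are two cases:

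- **(I)** $t$ has colour $x$ and end $y$;
- **(II)** $t$ has colour $y$ and end $x$.

Any other extra arrow joins a pair to a wide fork. Its ends are then the colour of that pair and a letter of the fork. So every extra arrow has the colour of a pair among its ends.

Suppose an extra arrow has the same ends as a pair $s$. These ends cannot both be roots, so we are in case (II) and $s$ has ends $r,x$. Part 3 of Lemma 6.3 gives $t\ne s$. We obtain three pairs
$$s:\ r\gamma-x\gamma,\qquad t:\ xy-qy,\qquad t':\ ry-rq',\qquad\text{with the extra arrow }\ xy-ry. \tag{2}$$
We call this configuration a *triad*.

In a triad, $t$ has no root among its ends. The root end of $t'$ is the colour of $t$, and the root end of $s$ is the colour of $t'$. These properties distinguish the three roles, and each member determines the other two. Hence distinct triads are disjoint. Since $r$ and $y$ are ends, $\gamma$ is the only colour in a triad that can be noncommutative.

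The *core* consists of the fork, if there is one, and of the at most two pairs that have the same ends as one of its arrows. These pairs lie in rootless trees. A pair is *bound* if it belongs to the core or to a triad, and *spare* otherwise. We record:

**(∗)** If an end of a bound pair is a root, the pair lies in a triad and that root is the colour of another pair of the same triad.

## 7 The list is necessary

### 7.1 Spare pairs

**Lemma 7.1.** There is a minimum $\mathcal D'$ in which each spare pair is a connected component with all non-zero masses equal to one. Consequently there is at most one spare pair, its ends are not both doublets, and no fork is wide.

*Proof.* We claim that an extra arrow touches a spare pair exactly when one of its ends is the colour of a spare pair.

In case (I) the ends are the colours of the two pairs, so this is clear. In case (II), if $t'$ is spare, its colour $r$ is an end. If $t'$ is bound, then (∗) shows that $t$ is bound and that $x$ is not the colour of a spare pair. Finally, a pair joined to a wide fork is spare by (∗), and its colour is an end of the arrow. This proves the claim.

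These extra arrows do not have the same ends as a pair, because extra arrows that do lie within triads. Nor do they have the same ends as an arrow of the fork. So they make up entire parts $\mathcal D_{ij}$, and by (F) we may delete them all. The arrow of a spare pair is the only one with its ends, so we may also give it unit masses. Call the resulting fluctuation $\mathcal D'$.

To compare potentials, make these changes one spare pair at a time, starting with the balanced ones. By Lemmas 6.3 and 4.2, no step increases $V$. The only step not covered is that of an unbalanced spare pair with extra arrows at its doublet vertex. These arrows fall under case (II) and lead to spare pairs $t'$, so they have already been deleted. The pair is then a component, and unit mass minimizes its contribution.

Thus $\mathcal D'$ is a minimum, and (D3) gives the assertions on spare pairs. In $\mathcal D'$ a wide fork would be a component whose two entries $a,b$ can be rescaled separately. Its contribution $(|a|^2+|b|^2-1)^2$ is minimal at $|a|=1$, $b=0$, which contradicts (D1). ∎

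Let $n_0$ be the number of pieces in the core, $g$ the number of triads, and $h$ the number of spare pairs. We have shown
$$N/2=n_0+3g+h,\qquad h\le1. \tag{3}$$

### 7.2 The core

We work with $\mathcal D'$, in which the fork is a component. If the core has only one pair, that pair is a component too. Indeed an extra arrow at it would join two bound pairs. In case (I) they would share an end and both lie in the core. In case (II) they would lie in a triad, by (∗).

**Lemma 7.2.** In case (a), either $n_0=3$, or $n_0=2$ and both $\mathbb R$ and $\mathbb C$ are ends. In case (b), $n_0=2$ and exactly one doublet is broken. If this doublet is $M_2(\mathbb C)$, then $h=0$.

*Proof.* (a) Suppose the core has at most one pair. The fork contributes a multiple of $(|a|^2+|b|^2-1)^2$, and $a,b\ne0$ by (D1).

Neither entry can be rescaled on its own. For suppose that $a$ can. Then the fork has mass one. If $b$ can also be rescaled on its own, there is a minimum with $b=0$, contrary to (D1). Otherwise $b$ is tied to the core pair. A small rescaling of $b$ and of this pair can be compensated by $a$. So the pair has mass one too, contrary to (D3).

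By (F), both arrows therefore have the same ends. The fork is straight, with end $i$ at the centre and end $j$ at both leaves. Two numbers cannot be linearly independent, so the leaves have different types by Lemma 3.1. Hence $\mathcal A_j=\mathbb C$, the leaves carry its two conjugate representations, and $i\ne j$.

If $\mathcal A_i$ were $\mathbb C$, the unitary equal to $\sqrt{-1}$ in both summands would change the sign of just one of the two arrows. A core pair would follow only one of them, and the other could be rescaled on its own. So $\mathcal A_i=\mathbb R$. The path from $i$ to $j$ in the forest cannot consist of two or more spare pairs. It is therefore a single core pair, and $n_0=2$.

(b) The tree of the fork is rootless, so its edges are core pairs or spare. Only the unbalanced pair can belong to the core. If it were spare, it would be the only edge of the tree. It would then have the ends of the fork and belong to the core after all. So $n_0=2$. No spare pair joins two doublets, so the tree contains just one doublet.

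Let this doublet be $M_2(\mathbb C)$. The $2\times2$ mass matrix $H$ of the fork is invertible, because the core pair already has a massless state. Let $\phi\in\mathbb C^2$ be the matrix of the core pair, conjugated if necessary. The map $(H,\phi)\mapsto(aH,a\phi)$ is a fluctuation for every $a\in M_2(\mathbb C)$.

Choose an orthonormal basis $\xi,\xi'$ with $H\xi$ parallel to $\phi$. Choose $a$ so that $a\phi=\phi$ and $aH\xi'$ is a unit vector orthogonal to $\phi$. This does not increase $\mathrm{tr}(H^*H-1)^2$, and it gives the fork a mass equal to one. By (D3) there is no spare pair. ∎

### 7.3 Counting

Every summand is a letter of some vertex. So an unbroken noncommutative summand is the colour of a piece, and there are at most $n_0+g+h$ of them. We combine this with (3).

- **Case (a), $n_0=3$.** Then $N=6g+6+2h$, with at most $g+3+h$ noncommutative summands.
- **Case (a), $n_0=2$.** Then $N=6g+4+2h$, with at most $g+2+h$ noncommutative summands, and both $\mathbb R$ and $\mathbb C$ occur.
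- **Case (b).** Then $N=6g+4+2h$, with one broken doublet and at most $g+2+h$ further noncommutative summands. If $h=1$, the doublet is $\mathbb H$ or $M_2(\mathbb R)$.
- **Case (c).** Then $N=6g+2h$. A pair joining two doublets is bound, so it is the member $t$ of a triad whose member $s$ is the unbalanced pair. Hence at most two doublets are broken, and there are at most $g+h+2$ noncommutative summands.

The first three cases are in the table. So is the fourth when $g\ge1$, with $g-1$ in place of $g$.

If $g=0$ in case (c), the diagram is a single pair. Its colour is the root of the only tree, and hence one of its ends. This is impossible in KO-dimension six. In KO-dimension zero it gives $\mathbf 1\oplus\mathbf 1$ and $\mathbf 2\oplus\mathbf 1$. The list is therefore necessary.

The bound on broken summands in Corollary 5.2 has been obtained along the way. A minimal diagram contains no path of three arrows, hence no triad, and so has $g=0$.

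## 8 The triples of the list

The two entries with $N=2$ are realized by a single arrow, with determinant $-1$ [1, Section 7]. The others are built from one core, $g$ triads and possibly one spare pair.

In each building block below, letters with different names are different summands. The colours $\gamma,\gamma_0,\gamma_1,\gamma_2$ are arbitrary simple algebras, of sizes $w,w_0,w_1,w_2$. We list squared masses, and write entries in terms of the fluctuating fields.

### 8.1 Triads

Take the diagram (2) with five singlets $r,x,y,q,q'$. Give $s$ the entry $\phi$, the extra arrow the entry $\eta\phi$ with $0<\eta<1$, and $t,t'$ the entries $a,b$. The fields $\phi,a,b$ fluctuate independently. With $P=|\phi|^2$ and $X=\eta^2P$, the potential is
$$w(P-1)^2+(|a|^2+X-1)^2+(|b|^2-1)^2+2X|b|^2 .$$
It is strictly convex in $P,|a|^2,|b|^2$. Its minimum is at
$$|a|^2=|b|^2=1-X,\qquad P=\frac{w-\eta^2}{w-\eta^4}.$$
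The squared masses are $P$ and $1-\frac X2\pm\sqrt{X-\frac34X^2}$. For small $\eta$ they are distinct and different from one, and they tend to one as $\eta\to0$.

### 8.2 Cores

In each core the fork is horizontal with colour $\gamma_0$, and the pairs have colours $\gamma_1,\gamma_2$. The constants $c,c_1,c_2$ are positive.

**The algebra $\mathbf 1^3\oplus\mathcal C^3$.** The fork has end $i$ at the centre, ends $j_1,j_2$ at the leaves, and entries $\sqrt{c_k}\,\phi_k$. The $k$-th pair has ends $i,j_k$ and entry $\phi_k$. With $P_k=|\phi_k|^2$ the potential is
$$w_0(c_1P_1+c_2P_2-1)^2+w_1(P_1-1)^2+w_2(P_2-1)^2 .$$
At its minimum the squared masses are $1+\delta$ and $P_k=1-\delta w_0c_k/w_k$, where
$$\delta=\frac{c_1+c_2-1}{1+w_0c_1^2/w_1+w_0c_2^2/w_2}.$$
Take $c_1+c_2$ slightly above one, with $c_1/w_1\ne c_2/w_2$. The masses are then distinct, non-zero and different from one.

**The algebra $\mathbb R\oplus\mathbb C\oplus\mathcal C^2$.** The centre carries $\mathbb R$, and the leaves carry the two representations of $\mathbb C$. The fork has entries $\sqrt{c/2}\,(\phi,\bar\phi)$, and the pair has entry $\phi$. The potential is $w_0(cP-1)^2+w_1(P-1)^2$ with $P=|\phi|^2$. For $c\ne1$ the squared masses $cP$ and $P$ are distinct and different from one.

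**The algebras $\mathbb H\oplus\mathbf 1\oplus\mathcal C^2$ and $M_2(\mathbb R)\oplus\mathbf 1\oplus\mathcal C^2$.** The centre carries the doublet. The leaves carry the representation of the singlet and its conjugate, which coincide for $\mathbb R$. Let $K$ be the standard antiunitary on $\mathbb C^2$ commuting with the doublet algebra. The fork has matrix $(\sqrt{c_1}\,\phi,\sqrt{c_2}\,K\phi)$ and the pair has matrix $\phi$. Starting from $\phi=(1,\sqrt{-1})^T$, the field fluctuates over all of $\mathbb C^2$. With $P=|\phi|^2$ the potential is
$$w_0\big[(c_1P-1)^2+(c_2P-1)^2+2c_1c_2|\langle\phi,K\phi\rangle|^2\big]+w_1(P-1)^2 .$$
Every minimum has $\phi\perp K\phi$ and
$$P=\frac{w_0(c_1+c_2)+w_1}{w_0(c_1^2+c_2^2)+w_1}.$$
For generic $c_1,c_2$ the squared masses $c_1P$, $c_2P$, $P$ are distinct and different from one.

**The algebra $M_2(\mathbb C)\oplus\mathbf 1\oplus\mathcal C^2$.** The two leaves have the same type. The fork has a matrix $H$, initially invertible, which fluctuates over $M_2(\mathbb C)$. The matrix of the pair is $\sqrt c$ times the first column of $H$. Every minimum has $H^*H=\mathrm{diag}(P,1)$ with $P=(w_0+w_1c)/(w_0+w_1c^2)$. For $c\ne1$ the squared masses $1$, $P$, $cP$ are distinct.

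Each core has exactly one massless state, and its minima are non-degenerate.

The core with $\mathbb H\oplus\mathbb C\oplus M_3(\mathbb C)\oplus\mathbb C$ is the diagram of the one-generation standard model with four summands [4, 5]. The ways of tying fields together in the last three cores go back to the ladder diagrams of [1].

### 8.3 Assembling the blocks

Take the direct sum of one core and $g$ triads, on disjoint sets of summands. Unless the broken doublet is $M_2(\mathbb C)$, we may also add a spare pair $p\gamma-q\gamma$. Here $p$ is a singlet end of the core, while the singlet $q$ and the colour $\gamma$ are new summands. These choices produce all algebras in the table, and for $g=0$ the diagram is minimal.

No vertex has equal letters, and vertices with the same two letters have the same orientation and chirality. So orientability holds in both KO-dimensions.

By (F) the blocks are minimized separately. The spare pair has mass one. Choose the parameters $\eta$ of the triads successively smaller, so that the masses of each triad are closer to one than all earlier masses different from one. Then (D1)–(D3) hold at every minimum.

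It remains to check irreducibility. Exactly half of the summands are roots, and every vertex contains a root. So for every sub-bimodule the intersection form has determinant $\pm(\det W)^2$, where $W$ is its block between roots and non-roots. For a non-degenerate sub-bimodule, $\det W$ is, up to sign, the product of the following factors.

- Each triad contributes the multiplicities of $x\gamma$, $qy$ and $rq'$.
- The spare pair contributes the multiplicity of $q\gamma$.
- The core contributes zero if one of its pairs is missing. Otherwise it contributes the multiplicity of the centre minus the total multiplicity of the leaves.

If this product is non-zero, the whole core is present. So are the listed vertices, and non-degeneracy forces their unique neighbours to be present too. Thus the sub-bimodule is all of $\mathcal H^+$, and $\det W=\pm1$. This completes the proof of Theorem 5.1 and Corollary 5.2. ∎

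## 9 Conclusion

In KO-dimension six, allowing more summands never enlarges the broken matrix algebras beyond size two. Every irreducible, dynamically non-degenerate diagram consists of at most one core, some triads and at most one spare pair, possibly joined by further arrows. The standard model is one of the few cores. Minimal diagrams give nothing beyond eight summands, so for the gauge group of [1] there is no need to push their enumeration further.

In KO-dimension zero the same holds when the determinant is odd. For even determinant the Pfaffian vanishes modulo 2 and our argument gives no information. This case includes all odd $N$, and in particular the three-summand triples of [1]. We leave its classification for general $N$ open.

## Appendix: proof of Lemma 3.1

Let the type $\tau$ have multiplicity space $E$, with $\dim E\ge2$. Let $Q$ be the largest sub-bimodule of other types that $\mathcal D$ maps into the $\tau$-component. It splits as $Q_h\oplus Q_v$, according to whether the arrows to $\tau$ are horizontal or vertical. Let $R$ be any complementary sub-bimodule to the $\tau$-component and $Q$, not necessarily orthogonal.

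The space $R$ is non-degenerate: a vertex annihilated by the compression to $R$ would lie in $Q$. Consider
$$X=R\oplus E'\oplus Q',\qquad E'\subset E,\quad Q'\subset Q .$$
It is non-degenerate as soon as every vertex of $Q'$ is joined to $E'$ and every vertex of $E'$ is joined to $Q'\oplus R$.

Let $d=\dim E'$, and let $p_h,p_v$ count the horizontal and vertical vertices in $Q'$. We have $\mathrm{Pf}(R)=0$. By the common letters, $\mathrm{Pf}(X)$ is the sum of a term $\pi d$, terms linear in the multiplicities of $Q'_h$ and of $Q'_v$, and a term bilinear in these two sets of multiplicities.

Take for $E'$ a generic line, and for $Q'$ one horizontal vertex, one vertical vertex, or one of each. These $X$ are proper and non-degenerate, so their Pfaffians vanish. This determines all coefficients:
$$\mathrm{Pf}(X)=\pi\,(d-p_h-p_v+p_hp_v),$$
and $\pi\neq0$ by (P). Hence no proper non-degenerate $X$ has $(d,p_h,p_v)$ equal to $(1,0,0)$, $(1,2,0)$, $(2,1,0)$ or $(2,1,1)$, or to their mirror images.

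The exclusion of $(1,0,0)$ shows that $\tau$ is joined to no choice of $R$. If a type of $Q$ also occurred in $R$, we could tilt $R$ so as to join it to $\tau$. Therefore $\tau$ and $Q$ form a direct summand of $\mathcal D$ made of full isotypic components.

The *support* of a vertex $f$ of $Q$ is the smallest subspace of $E$ whose vertices contain $\mathcal Df$. If some support contains a plane, this plane and $f$ give a non-degenerate $X$ of kind $(2,1,0)$ or $(2,0,1)$. This $X$ must be all of $\mathcal H^+$, which is the first case of the lemma.

Otherwise all supports are lines, and they span $E$. If $Q_h$ and $Q_v$ are both non-zero, they contain two vertices with different supports. These give a non-degenerate $X$ of kind $(2,1,1)$, which again must be everything. In the basis dual to the two supports the arrows are disjoint, and the formula gives $\mathrm{Pf}=0$ at $(1,1,1)$. This is the second case.

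Suppose finally that $Q_v=0$; the case $Q_h=0$ is symmetric. Since $(1,2,0)$ is excluded, all vertices of $Q_h$ have the same type and proportional matrices. The block of $\mathcal D$ is then a fixed matrix tensored with a map between multiplicity spaces, and non-degeneracy makes this map bijective. So $d=p_h$ for the full space and its Pfaffian vanishes, contradicting (P). ∎
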